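\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}[theorem]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conclusion}[theorem]{Conclusion}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Atom}{{\rm Atom}}
\newcommand{\Ult}{{\rm Ult}}
\newcommand{\Col}{{\rm Col}}
\newcommand{\cf}{{\rm cf}}
\newcommand{\pcf}{{\rm pcf}}
\newcommand{\bA}{{\mathbb A}}
\newcommand{\bB}{{\mathbb B}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\ga}{{\mathfrak a}}
\newcommand{\gc}{{\mathfrak c}}
\newcommand{\gd}{{\mathfrak d}}
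\newcommand{\gee}{{\mathfrak e}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\rest}{\restriction}

\title[Tightness and automorphisms]{Tightness and the number of automorphisms
of superatomic Boolean Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Monk asked whether the number of automorphisms of a superatomic Boolean
Algebra can be smaller than its tightness. Ros{\l}anowski and Shelah obtained
such an algebra by forcing. We construct one in ZFC, and with the largest
possible gap, $t(\bB)=2^{|\Aut(\bB)|}$. The number of automorphisms can be any
strong limit singular cardinal of uncountable cofinality. Relative to a proper
class of Mahlo cardinals, it is consistent that no other cardinal is the
number of automorphisms of an example.
\end{abstract}

\maketitle

\section*{Annotated Content}
\begin{enumerate}
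\item[\S1] {\em A superatomic Boolean Algebra with few atoms and long free
sequences}

\noindent Let $\lambda$ be strong limit, $\aleph_0<\cf(\lambda)<\lambda$.
Using pcf theory, we realize every cardinal in $(\lambda,2^\lambda]$ as the
tightness of a superatomic algebra with at most $\lambda$ atoms.

\item[\S2] {\em A superatomic Boolean Algebra whose tightness exceeds the
number of automorphisms}

\noindent If $\cf(\lambda)>\aleph_0$ and $2^{<\lambda}=\lambda$, then every
superatomic algebra with at most $\lambda$ atoms embeds into a superatomic
algebra with exactly $\lambda$ automorphisms. Together with \S1, this settles
Monk's \cite[Problem 81]{M2} in ZFC; see Conclusion \ref{main}.

\item[\S3] {\em On the choice of the cardinal}

\noindent We show that, consistently, for every regular $\lambda>\aleph_0$
each free sequence of $\lambda^+$ subsets of $\lambda$ contains an infinite
independent family. In the resulting model the cardinals of \ref{main} are the
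only ones at which there are examples. In particular, the least value given by
\ref{main}, $|\Aut(\bB)|=\beth_{\omega_1}$, cannot be lowered in ZFC.
\end{enumerate}

\section{A superatomic Boolean Algebra with few atoms and long free sequences}

A sequence $\langle x_\alpha:\alpha<\theta\rangle$ in a Boolean Algebra $\bB$
is {\em free} if
\[\bigwedge_{\alpha\in u}(-x_\alpha)\wedge\bigwedge_{\beta\in v}x_\beta\neq0\]
whenever $u,v\subseteq\theta$ are finite and every member of $u$ is below
every member of $v$. (Taking complements gives the other usual convention.)
The {\em tightness} $t(\bB)$ of an infinite algebra is the supremum of the
cardinalities of its free sequences; it equals the tightness of the Stone
space $\Ult(\bB)$, see \cite[\S12]{M2}.

An algebra is {\em superatomic} if it has no atomless subalgebra.
Equivalently, it has no infinite independent subset; equivalently, its Stone
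space is scattered. Subalgebras and homomorphic images inherit this property.
Since the union of an open scattered set and a closed scattered set is
scattered, we also have:
\begin{enumerate}
\item[$(\circledast)$] if an ideal $J$ of $\bB$ is generated by elements $b$
such that $\bB\rest b$ is superatomic, and $\bB/J$ is superatomic or trivial,
then $\bB$ is superatomic.
\end{enumerate}

Shelah showed in \cite[\S1]{Sh:641} that the regions under the graphs of
suitable functions from a product of regular cardinals generate a superatomic
algebra. We use algebras of this kind. As we need up to $2^\lambda$ of them
over one set of size $\lambda$, we give a complete proof, which is based on
the pcf topology.

\begin{hypothesis}
\label{h1}
In this section $\lambda$ is a strong limit cardinal,
$\aleph_0<\kappa=\cf(\lambda)<\lambda$, and $\tau=(2^\kappa)^+$.
\end{hypothesis}

\begin{definition}
A set $\gd$ of at most $\kappa$ regular cardinals from the interval
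$(\tau,\lambda)$ is {\em sparse} if $|\prod(\gd\cap\sigma)|<\sigma$ for all
$\sigma\in\gd$. We count $\emptyset$ and $\gd$ among the initial segments of
$\gd$.
\end{definition}

We quote the following from Shelah's pcf theory.

\begin{fact}
\label{pcf}
Let $\gd$ be sparse.
\begin{enumerate}
\item $|\pcf(\gd)|\leq2^\kappa$, and $\pcf$ is the closure operator of a
topology on $\pcf(\gd)$. Every non-empty closed set has a largest element.
\item Let $\theta\in\pcf(\gd)$. Modulo the ideal
$\{u\subseteq\pcf(\gd):\theta\notin\pcf(u)\}$, the product $\prod\pcf(\gd)$
has true cofinality $\theta$.
\item If $\theta$ is regular and $\lambda<\theta\leq2^\lambda$, then there is
an increasing sequence $\langle\lambda_i:i<\kappa\rangle$ of regular cardinals
with limit $\lambda$ such that $\prod_{i<\kappa}\lambda_i$ has true cofinality
$\theta$ modulo the bounded subsets of $\kappa$.
\end{enumerate}
\end{fact}

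For (1) and (2) see \cite[Ch.~I and Ch.~VIII, 2.6]{Sh:g} or \cite{AM}. The
ideal in (2) is the one generated by $J_{<\theta}$ and the complement of a
generator for $\theta$. For (3) see \cite[Ch.~II, 5.4 and Ch.~VIII,
\S1]{Sh:g}.

The filter dual to the ideal in (2) is the neighbourhood filter of $\theta$,
so we shall say that something holds {\em near} $\theta$ if it holds modulo
this ideal. If $\gee=\gd\cap\sigma$ with $\sigma\in\gd$, then
$\pcf(\gee)\subseteq\sigma$ by sparseness, while
$\pcf(\gd\setminus\gee)\cap\sigma=\emptyset$. Hence
\begin{enumerate}
\item[$(\boxdot)$] $\pcf(\gee)$ is a clopen subspace of $\pcf(\gd)$ for every
initial segment $\gee$ of $\gd$.
\end{enumerate}

\begin{definition}
\label{scales}
\begin{enumerate}
\item For every sparse $\gd$ and $\theta\in\pcf(\gd)$ we fix a sequence
$\langle f^{\gd,\theta}_\alpha:\alpha<\theta\rangle$ in $\prod\pcf(\gd)$ such
that:
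\begin{enumerate}
\item[(a)] it is increasing and cofinal for the relation ``$f<g$ near
$\theta$'',
\item[(b)] if $\gamma<\theta$, $\cf(\gamma)=\tau$ and $E$ is a club of
$\gamma$ of order type $\tau$, then
$f^{\gd,\theta}_\gamma\leq\sup_{\alpha\in E}f^{\gd,\theta}_\alpha$ everywhere.
\end{enumerate}
\item For sparse $\gd$, let $F_\gd$ be the set of all nowhere zero
$f\in\prod\pcf(\gd)$ such that for every initial segment $\gee$ of $\gd$ and
every $\theta\in\pcf(\gee)$,
\[f=f^{\gee,\theta}_{f(\theta)}\quad\mbox{near }\theta.\]
\end{enumerate}
\end{definition}

Sequences as in (1) are obtained from \ref{pcf}(2) by the usual recursion. At
a stage $\gamma$ of cofinality $\tau$ take the pointwise minimum, over all
$E$, of the suprema in (b). As $|\pcf(\gd)|<\tau$, a single $E$ gives this
minimum at all coordinates, so the sequence remains increasing.

Note that if $f\in F_\gd$ and $\gee$ is an initial segment of $\gd$, then
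$f\rest\pcf(\gee)\in F_\gee$. The first part of the next proposition is a form
of Shelah's analysis of characteristic functions of elementary submodels (see
\cite{AM}).

\begin{proposition}
\label{canon}
Let $\gd$ be sparse.
\begin{enumerate}
\item Every $g\in\prod\pcf(\gd)$ is everywhere below some member of $F_\gd$.
\item If $f,g\in F_\gd$, then $\{\sigma\in\pcf(\gd):f(\sigma)<g(\sigma)\}$ is
clopen.
\end{enumerate}
\end{proposition}

\begin{proof}
(1)\quad Choose a pointwise strictly increasing and continuous sequence
$\langle g_i:i\leq\tau\rangle$ in $\prod\pcf(\gd)$ with $g_0=g$, such that for
all $i<\tau$, all initial segments $\gee$ of $\gd$ and all
$\theta\in\pcf(\gee)$:
\begin{enumerate}
\item[(i)] $f^{\gee,\theta}_{g_i(\theta)}\leq g_{i+1}$ everywhere on
$\pcf(\gee)$,
\item[(ii)] $g_i<f^{\gee,\theta}_{g_{i+1}(\theta)}$ near $\theta$.
\end{enumerate}
This is possible: there are fewer than $\tau$ demands on $g_{i+1}$, each is
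met by all large enough functions, and all coordinates are regular cardinals
above $\tau$.

Let $f=g_\tau$; it is nowhere zero. Fix $\gee$ and $\theta$, and let
$\gamma=f(\theta)$. The set $\{g_i(\theta):i<\tau\}$ is a club of $\gamma$, so
(i) and \ref{scales}(1)(b) give $f^{\gee,\theta}_\gamma\leq f$ on
$\pcf(\gee)$. Let $u$ be the set on which this inequality is strict. Since
$|u|<\tau$, there is $i<\tau$ with $f^{\gee,\theta}_\gamma<g_i$ on $u$. But
near $\theta$ we have
$g_i<f^{\gee,\theta}_{g_{i+1}(\theta)}<f^{\gee,\theta}_\gamma$. So some
neighbourhood of $\theta$ is disjoint from $u$, as required.
\medskip

\noindent(2)\quad Near a point $\theta$, the functions $f$ and $g$ agree with
$f^{\gd,\theta}_{f(\theta)}$ and $f^{\gd,\theta}_{g(\theta)}$, respectively.
So whichever of the relations $<,=,>$ holds between $f(\theta)$ and
$g(\theta)$ holds between $f$ and $g$ near $\theta$. Thus these three
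relations partition $\pcf(\gd)$ into open sets.
\end{proof}

\begin{proposition}
\label{branch}
Let $\ga$ be sparse and non-empty, and let $\gc=\pcf(\ga)$. Let $H$ be the set
of all $h\in\prod\gc$ such that for some initial segment $\gd$ of $\ga$ we
have $h\rest\pcf(\gd)\in F_\gd$ and $h=0$ outside $\pcf(\gd)$. Then the
algebra $\bC_\ga$ of subsets of $\{(\sigma,\xi):\sigma\in\gc,\ \xi<\sigma\}$
generated by the sets
\[z_h=\{(\sigma,\xi):\sigma\in\gc,\ \xi<h(\sigma)\}\qquad(h\in H)\]
is superatomic.
\end{proposition}

\begin{proof}
Let $h_1,h_2\in H$ be given by initial segments $\gd_1\subseteq\gd_2$. On
$\pcf(\gd_1)$ both functions are in $F_{\gd_1}$, on
$\pcf(\gd_2)\setminus\pcf(\gd_1)$ we have $h_1<h_2$, and elsewhere both
vanish. So by \ref{canon}(2) and $(\boxdot)$, the set
$\{\sigma\in\gc:h(\sigma)<h'(\sigma)\}$ is clopen for all $h,h'\in H$.

For $b\in\bC_\ga$ let $b_\sigma=\{\xi:(\sigma,\xi)\in b\}$ and
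$\pi(b)=\{\sigma\in\gc:b_\sigma\neq\emptyset\}$. The set $b$ is a finite union
of sets of the form $\bigcap_{h\in U}z_h\setminus\bigcup_{h\in W}z_h$, where
$U,W\subseteq H$ are finite and $W$ contains the zero function. The section of
such a set at $\sigma$ is the interval
\[\big[\max_{h\in W}h(\sigma),\ \min_{h\in U}h(\sigma)\big),\]
where the right end is $\sigma$ if $U=\emptyset$. Hence $\pi(b)$ is clopen,
and each $b_\sigma$ is a finite union of intervals $[\alpha,\beta)$.

For $b\neq\emptyset$ let $\rho(b)=(\theta,\xi)$, where $\theta=\max\pi(b)$ and
$\xi$ is the least ordinal such that $b_\theta\subseteq\xi$. Order these pairs
lexicographically. Suppose that $b$ is split into two non-empty members of
$\bC_\ga$. On both of them $\rho$ is at most $(\theta,\xi)$. Equality cannot
hold for both, since then the two sections at $\theta$ would contain final
segments of $\xi$ and so would intersect. Therefore, in any subalgebra of
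$\bC_\ga$, a non-zero element with the least value of $\rho$ is an atom.
\end{proof}

\begin{theorem}
\label{long}
For every cardinal $\chi$ with $\lambda<\chi\leq2^\lambda$ there is a
superatomic Boolean Algebra $\bA$ with at most $\lambda$ atoms such that
$t(\bA)=|\bA|=\chi$.
\end{theorem}

\begin{proof}
Let $\Theta$ be the set of regular cardinals in $(\lambda,\chi]$, so
$\sup\Theta=\chi$. For each $\theta\in\Theta$ choose a sparse set $\ga_\theta$
with $\theta\in\pcf(\ga_\theta)$. As $\lambda$ is strong limit, the range of a
suitable cofinal subsequence of the sequence from \ref{pcf}(3) will do. By
\ref{canon}(1) we can choose $g_{\theta,\alpha}\in F_{\ga_\theta}$, for
$\alpha<\theta$, so that the values $g_{\theta,\alpha}(\theta)$ strictly
increase with $\alpha$.

We arrange the sets $\ga_\theta$ as branches of a tree. Let
\[\begin{array}{rcl}
S_\theta&=&\{(\ga_\theta\cap(\sigma+1),\xi):\sigma\in\ga_\theta,\
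\xi<\sigma\},\\[2pt]
x_{\theta,\alpha}&=&\{(\ga_\theta\cap(\sigma+1),\xi):\sigma\in\ga_\theta,\
\xi<g_{\theta,\alpha}(\sigma)\},
\end{array}\]
and let $S=\bigcup_{\theta\in\Theta}S_\theta$. Since $\lambda$ has only
$\lambda$ bounded subsets, $|S|=\lambda$. Let $\bA$ be the algebra of subsets
of $S$ generated by all the sets $x_{\theta,\alpha}$. It has at most $\lambda$
atoms and at most $\chi$ elements.

\begin{claim}
$\bA$ is superatomic.
\end{claim}

\begin{proof}[Proof of the Claim]
Fix $\theta\in\Theta$ and identify $S_\theta$ with
$\{(\sigma,\xi):\sigma\in\ga_\theta,\ \xi<\sigma\}$. Let $\theta'\in\Theta$,
$\beta<\theta'$, and let $\gd$ be the largest common initial segment of
$\ga_\theta$ and $\ga_{\theta'}$. Then
\[x_{\theta',\beta}\cap S_\theta=\{(\sigma,\xi):\sigma\in\gd,\
\xi<g_{\theta',\beta}(\sigma)\}.\]
As $g_{\theta',\beta}\rest\pcf(\gd)\in F_\gd$, this is the trace on $S_\theta$
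of one of the generators of $\bC_{\ga_\theta}$. So the algebra
$\{a\cap S_\theta:a\in\bA\}$ is a subalgebra of a homomorphic image of
$\bC_{\ga_\theta}$, and it is superatomic by \ref{branch}. Hence every
$\bA\rest x_{\theta,\alpha}$ is superatomic. The quotient of $\bA$ by the
ideal generated by all the $x_{\theta,\alpha}$ has at most two elements, so
$(\circledast)$ applies.
\end{proof}

\begin{claim}
For $\theta\in\Theta$, the sequence
$\langle x_{\theta,\alpha}:\alpha<\theta\rangle$ is free.
\end{claim}

\begin{proof}[Proof of the Claim]
Let $u,v\subseteq\theta$ be finite, with $u$ below $v$. By \ref{canon}(2),
there is a neighbourhood of $\theta$ on which
$g_{\theta,\alpha}<g_{\theta,\beta}$ for all $\alpha\in u$ and $\beta\in v$.
As $\theta$ is in the closure of $\ga_\theta$, this neighbourhood contains
some $\sigma\in\ga_\theta$. Let
$\xi=\max(\{0\}\cup\{g_{\theta,\alpha}(\sigma):\alpha\in u\})$. Since our
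functions are nowhere zero, the point $(\ga_\theta\cap(\sigma+1),\xi)$ belongs
to $x_{\theta,\beta}$ for all $\beta\in v$. It belongs to no
$x_{\theta,\alpha}$ with $\alpha\in u$.
\end{proof}

So $\chi=\sup\Theta\leq t(\bA)\leq|\bA|\leq\chi$.
\end{proof}

\section{A superatomic Boolean Algebra whose tightness exceeds the number of
automorphisms}

If $\bB$ is infinite and superatomic, then it embeds into the power set of its
set of atoms, and any two atoms can be interchanged by an automorphism. Hence
\begin{equation}
\label{bound}
t(\bB)\leq|\bB|\leq2^{|\Atom(\bB)|}\leq2^{|\Aut(\bB)|}.
\end{equation}
Problems 80 and 81 of \cite{M2} ask whether such an algebra can satisfy
$|\Aut(\bB)|<|\bB|$, respectively $|\Aut(\bB)|<t(\bB)$. Shelah
\cite[\S2]{Sh:641} solved the first in ZFC. For the second, Ros{\l}anowski and
Shelah \cite[\S5]{RoSh:599} forced an algebra with $t(\bB)=|\Aut(\bB)|^+$. In
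his report on the problems of the book, Monk regards consistency answers in
this group of problems as partial and asks for examples in ZFC (see, e.g., the
entries on Problems 77 and 78 in \cite{M3}). We know of no earlier ZFC example
for Problem 81.

We shall remove almost all automorphisms of the algebra of \S1 by enlarging
it. Almost disjoint families of countable sets are used to destroy
automorphisms in \cite[\S2]{Sh:641}, and they are combined with pairwise
non-isomorphic pieces in \cite[\S2]{Sh:704}; we use both devices. Those
constructions put a fixed bound on the number of atoms that an automorphism
moves. With a strong limit number $\lambda$ of atoms, no bound below $\lambda$
is possible: by \cite[1.1]{Sh:704}, a superatomic algebra with more than
$\beth_4(\sigma)$ elements has an automorphism moving more than $\sigma$
atoms. So we use pieces of all sizes below $\lambda$, and we bound the part of
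the algebra in which the moved atoms lie.

\begin{hypothesis}
\label{h2}
Until the end of the proof of \ref{rigid}, $\lambda$ is a cardinal, regular or
singular, such that $\cf(\lambda)>\aleph_0$ and $2^{<\lambda}=\lambda$. Note
that then $\lambda^{\aleph_0}=\lambda$.
\end{hypothesis}

\begin{theorem}
\label{rigid}
Every infinite superatomic Boolean Algebra $\bA$ with at most $\lambda$ atoms
embeds into a superatomic Boolean Algebra $\bB$ such that
\[|\Atom(\bB)|=|\Aut(\bB)|=\lambda\quad\mbox{ and }\quad|\bB|=|\bA|+\lambda.\]
\end{theorem}

\begin{proof}
Let $K=\Ult(\bA)$. Being compact and scattered, $K$ is sequentially compact.
Let $P$ be the least subset of $K$ which contains the isolated points and is
closed under limits of convergent $\omega$--sequences. Then $P$ is dense and
$|P|\leq\lambda^{\aleph_0}=\lambda$. List $P$ as
$\langle p_\xi:\xi<\lambda\rangle$, each point appearing $\lambda$ times. Let
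\[D_\xi=\{\xi\}\times\omega^\xi\quad\mbox{(ordinal exponentiation)},\qquad
D=\bigcup_{\xi<\lambda}D_\xi.\]
For $a\in D_\xi$ put $e(a)=\xi$ and $r(a)=p_\xi$. We call $Z\subseteq D$ {\em
bounded} if $e[Z]$ is bounded in $\lambda$. For each $\gamma<\lambda$ of
cofinality $\omega$, fix a cofinal set $C_\gamma\subseteq\gamma$ of order type
$\omega$.

Call $y\subseteq D$ {\em thin} if:
\begin{enumerate}
\item[$(\alpha)$] $e[y]$ has order type $\omega$,
\item[$(\beta)$] letting $\gamma=\sup e[y]$, the map
$a\mapsto C_\gamma\cap e(a)$ is one-to-one on $y$,
\item[$(\gamma)$] the sequence $\langle r(a):a\in y\rangle$ converges in $K$.
\end{enumerate}
By $(\beta)$, a thin set meets each $D_\xi$ in at most one point, so it is
countable. Every infinite set on which $e$ is one-to-one has a thin subset.
Let $\cY$ be a maximal family of thin sets with pairwise finite intersections.
Then $|\cY|\leq\lambda$, and
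\begin{enumerate}
\item[$(\oplus)$] every infinite subset of $D$ on which $e$ is one-to-one has
infinite intersection with some member of $\cY$.
\end{enumerate}

The use of the order type $\omega^2$ in the next claim resembles the
constructions of almost disjoint refinements in \cite{BDS}.

\begin{claim}
\label{pairs}
Assume that $a_i\neq b_i$ are in $D$ for $i<\omega^2$, and that both
$\langle e(a_i):i<\omega^2\rangle$ and $\langle e(b_i):i<\omega^2\rangle$ are
strictly increasing. Then there are distinct $y,y'\in\cY$ such that $a_i\in y$
and $b_i\in y'$ for infinitely many $i$.
\end{claim}

\begin{proof}[Proof of the Claim]
Given an infinite $I_0\subseteq\omega^2$, two applications of $(\oplus)$ give
an infinite $I\subseteq I_0$ and $y,y'\in\cY$ such that $a_i\in y$ and
$b_i\in y'$ for all $i\in I$. By $(\alpha)$,
\[\sup e[y]=\sup_{i\in I}e(a_i)\quad\mbox{ and }\quad
\sup e[y']=\sup_{i\in I}e(b_i).\]
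We have to choose $I_0$ so as to guarantee $y\neq y'$.
\smallskip

\noindent{\sc Case 1:}\quad
$\sup_{i<\delta}e(a_i)\neq\sup_{i<\delta}e(b_i)$ for some limit ordinal
$\delta\leq\omega^2$.\\
Let $I_0$ be cofinal in $\delta$ and of order type $\omega$. Then
$\sup e[y]\neq\sup e[y']$.
\smallskip

\noindent{\sc Case 2:}\quad Not Case 1.\\
Let $\gamma$ be the common supremum for $\delta=\omega^2$, and let
$\gamma_k<\gamma$ be the one for $\delta=\omega\cdot(k+1)$. The set
$C_\gamma\cap\gamma_k$ is finite, so there is
$i_k\in[\omega\cdot k,\omega\cdot(k+1))$ such that
\[C_\gamma\cap e(a_{i_k})=C_\gamma\cap\gamma_k=C_\gamma\cap e(b_{i_k}).\]
Let $I_0=\{i_k:k<\omega\}$. Then $\sup e[y]=\gamma$, and by $(\beta)$ the set
$y$ cannot contain both $a_{i_k}$ and $b_{i_k}$. Hence $y\neq y'$.
\end{proof}

Going through $\cY$ in order type at most $\lambda$, choose pairwise distinct
ordinals $\xi(y)<\lambda$ such that
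\[\xi(y)>\sup e[y]\quad\mbox{ and }\quad
p_{\xi(y)}=\lim\langle r(a):a\in y\rangle.\]
The limit belongs to $P$, so at each step there are $\lambda$ candidates, and
fewer than $\lambda$ of them have been used. Let
\[V_\xi=\left\{\begin{array}{ll}
D_\xi\cup y&\mbox{if }\xi=\xi(y),\ y\in\cY,\\
D_\xi&\mbox{if there is no such }y.
\end{array}\right.\]
We define $\bB$ as the algebra of subsets of $D$ generated by:
\begin{enumerate}
\item[(i)] the finite sets, and the sets $\{\xi\}\times\alpha$ for
$\xi<\lambda$ and $\alpha<\omega^\xi$,
\item[(ii)] the sets $V_\xi$ for $\xi<\lambda$,
\item[(iii)] the sets $r^{-1}[Z]$ for clopen $Z\subseteq K$.
\end{enumerate}
As $P$ is dense, $Z\mapsto r^{-1}[Z]$ embeds $\bA$ into $\bB$. The atoms of
$\bB$ are the singletons, and $|\bB|=|\bA|+\lambda$. We identify $D$ with the
set of isolated points of $X=\Ult(\bB)$. Let $X_\xi$ be the clopen subset of
$X$ determined by $V_\xi$. By rank we mean Cantor--Bendixson rank in $X$.

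\begin{claim}
\label{local}
\begin{enumerate}
\item Each $X_\xi$ is scattered, and its points have rank at most $\xi$.
\item Each $y\in\cY$ converges in $X$ to a point $q_y$ of rank $\xi(y)$.
\item $\bB$ is superatomic.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of the Claim]
If $\zeta\neq\xi$ then $V_\zeta\cap V_\xi$ is finite, because distinct members
of $\cY$ have finite intersection and each of them meets each $D_\eta$ at most
once. For clopen $Z\subseteq K$, the set $r^{-1}[Z]\cap V_\xi$ is cofinite in
$V_\xi$ if $p_\xi\in Z$, and finite otherwise; here we use the choice of
$\xi(y)$. Therefore $\bB\rest V_\xi$ is generated by the finite subsets of
$V_\xi$ and the sets $\{\xi\}\times\alpha$ for $\alpha<\omega^\xi$.

So if $V_\xi=D_\xi$, then $X_\xi$ is homeomorphic to the interval of ordinals
$[1,\omega^\xi]$. If $\xi=\xi(y)$, then $X_\xi$ is this interval together with
a further sequence $y$ of isolated points, converging to the point
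$\omega^\xi$. This point has rank $\xi$ (note that $\xi(y)>0$), and the others
have smaller rank. This proves (1) and (2).

The ideal $J$ generated by the sets $V_\xi$ contains the generators (i) and
(ii), so $\bB/J$ is a homomorphic image of $\bA$. Now (3) follows from (1) and
$(\circledast)$.
\end{proof}

\begin{claim}
\label{support}
For every automorphism of $\bB$, the set of points of $D$ that it moves is
bounded.
\end{claim}

\begin{proof}[Proof of the Claim]
View the automorphism as a homeomorphism $g$ of $X$. It preserves ranks, and
in particular it permutes $D$. We note two things.
\begin{enumerate}
\item[$(*)_1$] If $y,y'\in\cY$ are distinct, then $g[y]\cap y'$ is finite.
\end{enumerate}
Otherwise $g(q_y)=q_{y'}$, although these two points have different ranks.
\begin{enumerate}
\item[$(*)_2$] For every $\zeta<\lambda$, the set $g^{-1}[D_\zeta]$ is
bounded.
\end{enumerate}
Otherwise it has an infinite subset on which $e$ is one-to-one with values
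above $\zeta$. By $(\oplus)$, some $y\in\cY$ contains infinitely many points
of this subset. Then $g(q_y)\in X_\zeta$, while $q_y$ has rank
$\xi(y)>\sup e[y]>\zeta$. This contradicts \ref{local}(1).

Suppose now that $\{a\in D:g(a)\neq a\}$ is unbounded. By induction on
$i<\omega_1$ choose $a_i$ in this set so that for all $j<i$,
\[e(a_i)>e(a_j)\quad\mbox{ and }\quad e(g(a_i))\neq e(g(a_j)).\]
By $(*)_2$, at each step we have to avoid countably many bounded sets, which
is possible as $\cf(\lambda)>\aleph_0$. A one-to-one $\omega_1$--sequence of
ordinals has an increasing subsequence of length $\omega_1$. So we may assume
that $e(g(a_i))$ also increases with $i$. Now \ref{pairs}, applied to $a_i$
and $b_i=g(a_i)$ for $i<\omega^2$, contradicts $(*)_1$.
\end{proof}

An automorphism of $\bB$ is determined by its action on $D$. For
$\delta<\lambda$ the set $\bigcup_{\xi<\delta}D_\xi$ has at most
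$|\delta|+\aleph_0$ elements, so \ref{support} gives
\[|\Aut(\bB)|\leq\sum_{\delta<\lambda}2^{|\delta|+\aleph_0}=\lambda.\]
Transpositions of atoms give the opposite inequality.
\end{proof}

\begin{conclusion}
\label{main}
Let $\lambda$ be a strong limit singular cardinal of uncountable cofinality,
for instance $\lambda=\beth_{\omega_1}$, and let $\chi$ be a cardinal with
$\lambda<\chi\leq2^\lambda$. Then some superatomic Boolean Algebra $\bB$
satisfies:
\begin{enumerate}
\item[(a)] $|\Atom(\bB)|=|\Aut(\bB)|=\lambda$,
\item[(b)] $t(\bB)=|\bB|=\chi$.
\end{enumerate}
In particular, ZFC proves that there is an infinite superatomic Boolean
Algebra $\bB$ with $t(\bB)=2^{|\Aut(\bB)|}$.
\end{conclusion}

\begin{proof}
The cardinal $\lambda$ satisfies both \ref{h1} and \ref{h2}. Apply \ref{rigid}
to the algebra $\bA$ of \ref{long}. Free sequences of $\bA$ remain free in
$\bB$, so $\chi=t(\bA)\leq t(\bB)\leq|\bB|=\chi$.
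\end{proof}

\begin{remark}
\begin{enumerate}
\item By (\ref{bound}), the range of $\chi$ in \ref{main} cannot be extended
upwards.
\item In topological terms, we have a compact scattered space of tightness
$2^\lambda$ with only $\lambda$ autohomeomorphisms.
\item For Problem 81 itself, the case $\theta=\lambda^+$ of \ref{pcf}(3) is
enough.
\end{enumerate}
\end{remark}

\section{On the choice of the cardinal}

We show that ZFC gives no examples at other cardinals. Countable cofinality is
dealt with by an elementary observation.

\begin{proposition}
\label{omega}
If $\bB$ is superatomic and has $\lambda\geq\aleph_0$ atoms, then
$|\Aut(\bB)|\geq\lambda^{\aleph_0}$.
\end{proposition}

\begin{proof}
There are $\lambda^{\aleph_0}$ countably infinite sets of isolated points of
$\Ult(\bB)$ with pairwise finite intersections. By sequential compactness we
may assume that each of them converges. Let $s$ be one of these sets. Every
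clopen set contains finitely many or all but finitely many points of $s$. So a
permutation of $s$ without fixed points, extended by the identity, is a
homeomorphism. Different sets $s$ give different homeomorphisms.
\end{proof}

For regular cardinals we consider the following statement.

\begin{definition}
For regular $\lambda>\aleph_0$, $(\boxtimes_\lambda)$ says: every free
sequence of length $\lambda^+$ in the algebra ${\mathcal P}(\lambda)$ has an
infinite independent subfamily.
\end{definition}

Clearly $(\boxtimes_\lambda)$ implies that no superatomic algebra with
$\lambda$ atoms has a free sequence of length $\lambda^+$. The next proof is
modelled on Silver's argument against Kurepa trees \cite{Si}. The idea of
restricting scattered spaces in a forcing extension by producing an infinite
independent sequence of clopen sets appears in \cite{Ku}, where it is credited
to Juh\'asz, Shelah, Soukup and Szentmikl\'ossy. A forcing notion is called
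$\lambda$--closed if every decreasing sequence of length less than $\lambda$
has a lower bound.

\begin{theorem}
\label{levy}
Let $\lambda>\aleph_0$ be regular.
\begin{enumerate}
\item If $\kappa>\lambda$ is a Mahlo cardinal, then the Levy collapse
$\bP=\Col(\lambda,{<}\kappa)$ forces $(\boxtimes_\lambda)$.
\item $(\boxtimes_\lambda)$ is preserved by $\lambda^+$--closed forcing.
\end{enumerate}
\end{theorem}

\begin{proof}
(1)\quad Let $G\subseteq\bP$ be generic over $V$, and let
$\bar x=\langle x_\alpha:\alpha<\kappa\rangle\in V[G]$ be a free sequence of
subsets of $\lambda$. Fix a name for $\bar x$; we may assume that every
condition forces it to be such a sequence. As $\kappa$ is Mahlo, there is an
elementary submodel $M$ of a large enough $H(\vartheta)$ which contains
$\lambda$, $\kappa$ and this name, and such that $\delta=M\cap\kappa$ is an
inaccessible cardinal below $\kappa$. Then $M\cap V_\kappa=V_\delta$.

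Write $\bP=\bP_0\times\bQ$, where $\bP_0=\Col(\lambda,{<}\delta)=\bP\cap M$
and $\bQ$ is the remaining part of the collapse. Let $G_0=G\cap\bP_0$ and
$W=V[G_0]$. In $W$, the forcing notion $\bQ$ is $\lambda$--closed. Since
$\bP_0$ has the $\delta$--chain condition, every subset of $\lambda$ in $W$
has a name in $V_\delta\subseteq M$. Since $\bP$ has the $\kappa$--chain
condition, every maximal antichain of $\bP$ which belongs to $M$ is included
in $\bP_0$. So for statements whose parameters are $\bar x$ and finitely many
subsets of $\lambda$ from $W$, we have:
\begin{enumerate}
\item[(a)] such a statement is decided by a condition in $G_0$; hence it holds
in $V[G]$ as soon as some condition in $\bQ$ forces it over $W$,
\item[(b)] if in $V[G]$ some $\gamma<\kappa$ satisfies a formula with such
parameters, then the least such $\gamma$ is below $\delta$.
\end{enumerate}

For $\gamma<\kappa$ let $\cF_\gamma$ be the filter on $\lambda$ generated by
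\[\{\lambda\setminus x_\alpha:\alpha<\gamma\}\cup
\{x_\beta:\gamma\leq\beta<\kappa\}.\]
It is proper because $\bar x$ is free. Consequently
\[I=\{Z\subseteq\lambda:\lambda\setminus Z\in\cF_\gamma\mbox{ for all large
enough }\gamma<\kappa\}\]
is a proper ideal in $V[G]$.

\begin{claim}
\label{undecided}
For any finitely many conditions in $\bQ$ there is $\xi<\lambda$ such that
none of them decides, over $W$, whether $\xi\in x_\delta$.
\end{claim}

\begin{proof}[Proof of the Claim]
Let $Z\in W$ be a subset of $\lambda$ which is not in $I$. Then $Z$ is
$\cF_\gamma$--positive for unboundedly many $\gamma<\kappa$. By (b), one such
$\gamma$ is below $\delta$, so $Z$ meets $x_\delta$. Another one is above
$\delta$, so $Z$ meets $\lambda\setminus x_\delta$. Thus every set from $W$
which is included in $x_\delta$ or in its complement belongs to $I$. This
argument applies to every generic filter extending $G_0$, so its conclusion is
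forced by $\bQ$ over $W$.

For $q\in\bQ$ define in $W$
\[Z^1_q=\{\xi<\lambda:q\Vdash\xi\in\dot x_\delta\},\qquad
Z^0_q=\{\xi<\lambda:q\Vdash\xi\notin\dot x_\delta\}.\]
By the previous paragraph, $q$ forces that both sets are in $\dot I$. By (a),
both are in $I$, whether or not $q\in G$. As $I$ is proper, finitely many sets
of this form cannot cover $\lambda$.
\end{proof}

Work in $W$. Let $\langle s_k:k<\omega\rangle$ list the finite sequences of
zeros and ones. We choose $\xi_k<\lambda$ and, for each $n<\omega$, a
decreasing sequence $\langle q_{n,k}:k<\omega\rangle$ in $\bQ$ starting with
the trivial condition. At step $k$, use \ref{undecided} to find $\xi_k$ such
that none of the conditions $q_{n,k}$ with $n<|s_k|$ decides whether
$\xi_k\in\dot x_\delta$. For these $n$, let $q_{n,k+1}$ be an extension of
$q_{n,k}$ which forces $\xi_k\in\dot x_\delta$ if $s_k(n)=1$, and forces
$\xi_k\notin\dot x_\delta$ if $s_k(n)=0$. For the other $n$ let
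$q_{n,k+1}=q_{n,k}$.

Let $E=\{\xi_k:k<\omega\}$. As $\bQ$ is countably closed, for each $n$ there
are a lower bound $q_n$ of $\langle q_{n,k}:k<\omega\rangle$ and a set
$E_n\in W$ such that $q_n\Vdash\dot x_\delta\cap E=E_n$. By (a), in $V[G]$
there is $\alpha_n<\kappa$ with $x_{\alpha_n}\cap E=E_n$. For $n<|s_k|$ we
have $\xi_k\in x_{\alpha_n}$ if and only if $s_k(n)=1$. So the sets
$x_{\alpha_n}$ ($n<\omega$) are distinct and independent.
\medskip

\noindent(2)\quad Suppose that a condition $p$ forces
$\langle\dot x_\alpha:\alpha<\lambda^+\rangle$ to be a counterexample. Choose
a decreasing sequence $\langle p_\alpha:\alpha<\lambda^+\rangle$ below $p$,
and sets $x_\alpha\subseteq\lambda$ in the ground model, such that
$p_\alpha\Vdash\dot x_\alpha=x_\alpha$. Any countably many of these equalities
are forced by a single condition. Hence
$\langle x_\alpha:\alpha<\lambda^+\rangle$ is free and has no infinite
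independent subfamily, so $(\boxtimes_\lambda)$ fails in the ground model.
\end{proof}

\begin{conclusion}
\label{optimal}
If there is a proper class of Mahlo cardinals, then in some class forcing
extension GCH holds and the following are equivalent for every cardinal
$\lambda$:
\begin{enumerate}
\item[(a)] there is an infinite superatomic Boolean Algebra $\bB$ with
$|\Aut(\bB)|=\lambda<t(\bB)$,
\item[(b)] $\aleph_0<\cf(\lambda)<\lambda$.
\end{enumerate}
\end{conclusion}

\begin{proof}
We define an iteration $\langle\bP_\alpha,\dot\bQ_\alpha\rangle$ along the
ordinals, taking inverse limits at all limit ordinals. Let $\kappa_\alpha$ be
the least Mahlo cardinal above $|\bP_\alpha|$ and
$\sup_{\beta<\alpha}\kappa_\beta$; it remains Mahlo after forcing with
$\bP_\alpha$. In the extension by $\bP_\alpha$, let $\lambda_\alpha$ be the
least uncountable regular cardinal which is at least
$\sup_{\beta<\alpha}\kappa_\beta$, and let
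$\bQ_\alpha=\Col(\lambda_\alpha,{<}\kappa_\alpha)$. By \ref{levy}(1) and the
standard properties of the Levy collapse, $\bP_{\alpha+1}$ forces
\[2^{<\lambda_\alpha}=\lambda_\alpha,\qquad\lambda_\alpha^+=\kappa_\alpha
\qquad\mbox{and}\qquad(\boxtimes_{\lambda_\alpha}).\]
The part of the iteration from stage $\alpha+1$ to any later stage is
$\kappa_\alpha$--closed. As usual for iterations whose tails are more and more
closed, the final extension satisfies ZFC and each of its sets appears at some
stage. By \ref{levy}(2), the three displayed statements hold in it.

Let $\nu$ be an uncountable regular cardinal of the final extension, and let
$\alpha$ be least with $\nu<\kappa_\alpha$. Then
$\lambda_\alpha\leq\nu<\lambda_\alpha^+$, so $\nu=\lambda_\alpha$. Hence
$2^{<\nu}=\nu$ and $(\boxtimes_\nu)$ hold for all such $\nu$. In particular
GCH holds.

Now (b) implies (a) by \ref{main}. Conversely, let $\bB$ be as in (a) and let
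$\nu=|\Atom(\bB)|$. By \ref{omega} and (\ref{bound}),
\[\nu\leq\nu^{\aleph_0}\leq\lambda<t(\bB)\leq2^\nu=\nu^+.\]
So $\lambda=\nu=\nu^{\aleph_0}$, which gives $\cf(\lambda)>\aleph_0$. Also
$t(\bB)=\lambda^+$, so $\bB$ has a free sequence of length $\lambda^+$. Since
$\bB$ embeds into ${\mathcal P}(\lambda)$ and has no infinite independent
subset, $(\boxtimes_\lambda)$ would fail if $\lambda$ were regular. So
$\lambda$ is singular.
\end{proof}

We have not determined whether the large cardinals are necessary.

\begin{problem}
Assume CH, and that every superatomic Boolean Algebra with $\aleph_1$ atoms
has tightness at most $\aleph_1$. Must $\aleph_2$ be a Mahlo cardinal in $L$?
\end{problem}

\end{document}
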